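\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\EL}{\operatorname{EL}}
\newcommand{\tr}{\operatorname{tr}}

\title{The converse of Noether's theorem for dimension-independent
field equations, and sharp derivative bounds on pseudo-Riemannian
and Finsler spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Takens asked in 1977 whether a generally covariant, identically conserved
field equation must come from a Lagrangian. For a metric in arbitrary
dimension, this had been proved up to differential order three. We prove it,
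in every differential order, for all equations given by a
dimension-independent formula. In a fixed dimension $n$, we prove it for
polynomial tensors with at most $3n+3$ derivatives, for tensors with at most
$n+1$ covariant derivatives per term and arbitrary dependence on the
undifferentiated curvature, and for quasilinear equations of order four.
Regarding Finsler functions as sections over the positively projectivized
tangent bundle, we also obtain the converse of the averaged conservation law
for Finsler equations with fewer than $n$ base derivatives. The Finslerian
bound is optimal for every $n$, and the bounds $n+1$ and four are optimal for
$n\geq4$.
\end{abstract}

\tableofcontents

\section{Introduction}

The Euler--Lagrange tensor of a generally covariant Lagrangian for a metric is
symmetric, natural and divergence-free. These three properties were used early
on to characterize the Einstein equations. Cartan, Vermeil and Weyl showed that
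they determine the quasilinear equations of second order, and Lovelock
\cite{Lovelock} removed the assumption of quasilinearity. Every tensor in these
classifications is variational. Takens \cite{Takens} then asked whether
symmetries, together with the corresponding conservation laws, already force
the existence of a Lagrangian.

In physics, the question arises whenever higher curvature terms are added to
the Einstein equations, since the added terms should be conserved. After
partial results by Horndeski \cite{Horndeski} and Lovelock \cite{Lovelock76},
Anderson and Pohjanpelto \cite{AP12} gave a positive answer for tensors of
third order in the metric. Deser and Pang \cite{DP} reached order six in
dimension two and described the general problem as unsolved. To our knowledge,
order three has remained the best rigorous result valid in all dimensions.
Deser \cite{Deser} later put forward a general argument, which he calls a
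physicist's proof. We do not use it, and the examples of
Section~\ref{sec:sharp} show that some restriction on the tensor is necessary.

The same question arises in Finsler gravity \cite{PW,HPV19}. Hohmann, Pfeifer
and Voicu \cite{HPV} treat homogeneous fields as sections over the positively
projectivized tangent bundle $PTM^+$. They show that general covariance of a
Lagrangian gives a conservation law only after averaging over directions.
Villase\~nor \cite{Vil} used this law to prove a Schur theorem for weakly
Landsberg metrics. Whether the averaged law characterizes variational equations
is not considered in these works.

From the mathematical side, the difficulty is that the integrability conditions
for a Lagrangian multiply quickly with the differential order, so that each
order has needed its own analysis. We avoid this by counting derivatives. We
pair the field equation with the lift of a
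vector field on $M$ and, in the Finsler case, integrate as in \cite{HPV}
over the fibers of the manifold on which the
fields live. This makes sense without a Lagrangian, and it treats metrics and
Finsler functions together. The resulting identity forces any obstruction to
the existence of a Lagrangian to contain many derivatives. The use of
translations for such a purpose goes back to the work of Anderson and
Pohjanpelto on polynomial equations \cite{AP95}. Testing multilinear
differential expressions on exponentials is also classical; see \cite{BCO}.

\medskip
The aim of this article is to settle Takens' problem for all
dimension-independent equations, and to find how many derivatives the converse
of Noether's theorem allows in a fixed dimension. In dimension four, for
instance, every polynomial conserved tensor with at most fifteen derivatives
turns out to be variational.

\medskip
The article is organized as follows.

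Section~\ref{sec:natural} introduces natural source forms over $M$ and over
$PTM^+$, their conservation law and their Helmholtz operator.

Section~\ref{sec:few} proves that conserved equations with fewer than $n=\dim M$
base derivatives are locally variational. For Finsler functions it also gives
the Lagrangian.

Section~\ref{sec:metric} contains the main estimate. For a metric, gauge
invariance strengthens the count, and the converse holds up to $n+1$ covariant
derivatives of the curvature.

Section~\ref{sec:applications} applies the estimate to polynomial,
dimension-independent and quasilinear tensors. Section~\ref{sec:sharp} discusses
optimality. Standard facts from the calculus of variations are collected in
Appendix~\ref{app}.

\section{Natural field equations and their conservation laws}
\label{sec:natural}

\subsection{Fields over $M$ and over $PTM^+$}

Let $M$ be an oriented manifold of dimension $n\geq2$. Let $X$ be either $M$ or
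the bundle $PTM^+$ of rays in $TM$. In both cases $X\to M$ has compact fibers.
We consider two kinds of fields $\gamma$.
\begin{enumerate}
\item For $X=M$, a metric $g$ of fixed but arbitrary signature, possibly
together with further tensor fields.
\item For $X=PTM^+$, a Finsler function $L(x,\dot x)$, positive and
$2$-homogeneous, with $g_{ij}=\frac12L_{\cdot i\cdot j}$ positive definite. As
in \cite{HPV}, it is a section of the line bundle
$((TM\setminus0)\times\mathbb R)/\mathbb R_+$ over $PTM^+$.
\end{enumerate}
Thus $\gamma$ is a section of a vector bundle $Y\to X$, subject to an open
condition, and diffeomorphisms of $M$ lift to $Y$. We write $\delta_\xi\gamma$
for the Lie derivative along the lift of a vector field $\xi$ on $M$. It is
linear in $\gamma$.

In a chart of $M$, derivatives with respect to $x^a$ are called \emph{base
derivatives}, as opposed to derivatives along the fibers of $X$. Translations
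act trivially on the fibers, so $\delta_{\partial_a}\gamma=\partial_a\gamma$.

\begin{definition}[Natural source forms]
A \emph{natural source form} is a smooth differential operator
$\gamma\mapsto E(\gamma)$ of finite order, defined for all fields, with values
in $Y^*$-valued densities on $X$, which commutes with orientation-preserving
local diffeomorphisms of $M$.

It has \emph{at most $D$ derivatives} if it is a polynomial in the jet
variables that carry base derivatives, with coefficients smooth in the other
variables, and each monomial contains at most $D$ base derivatives in total.
\end{definition}

The number of fiber derivatives is not restricted. For a metric alone, we write
$E^{ab}=\sqrt{|\det g|}\,T^{ab}$, where $T$ is a natural symmetric tensor. For a
Finsler function, we write $E=\mathfrak T L^{-1}d\Sigma^+$, where $\mathfrak T$
is a natural scalar and $d\Sigma^+$ is the canonical volume form of $PTM^+$.

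\subsection{The conservation law}

\begin{definition}[Conserved source forms]
A natural source form is \emph{conserved} if
\begin{equation}\label{eq:cons}
\int_X E(\gamma)\cdot\delta_\xi\gamma=0
\end{equation}
for all fields $\gamma$ and all compactly supported vector fields $\xi$ on $M$.
\end{definition}

For a metric, $\delta_\xi g_{ab}=2\nabla_{(a}\xi_{b)}$, so \eqref{eq:cons} means
$\nabla_aT^{ab}=0$. For a Finsler function,
$\delta_\xi L=2\nabla(\dot x_i\xi^i)$, where $\nabla$ now denotes the dynamical
covariant derivative. Integration by parts turns \eqref{eq:cons} into the
averaged conservation law of \cite{HPV},
\begin{equation}\label{eq:avg}
\int_{PT_xM^+}L^{-1}\dot x_i\,\nabla\mathfrak T\;d\Sigma_x^+=0
\qquad(x\in M).
\end{equation}
The Euler--Lagrange form of a natural Lagrangian is conserved. Takens' problem
concerns the converse.

\medskip\noindent\textbf{Homogeneous components.}
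Suppose that $\gamma$ is a metric alone or a Finsler function, and that $E$ has
finitely many derivatives. Let $E_D$ be its part with exactly $D$ derivatives.
Invariance under the dilations $x\mapsto tx$ gives
\begin{equation}\label{eq:hom}
E_D(\lambda\gamma)=\lambda^{(n-D)/2-1}E_D(\gamma),\qquad\lambda>0.
\end{equation}
If $E$ is natural and conserved, so is $\gamma\mapsto E(\lambda\gamma)$ for
every $\lambda$. Hence each $E_D$ is natural and conserved.

\subsection{The Helmholtz operator}

Let $E'$ be the linearization of $E$ at $\gamma$. The \emph{Helmholtz operator}
is
\[
H_\gamma=E'-E'^{\,*}.
\]
It is natural and skew-adjoint. It vanishes exactly when $E$ is \emph{locally
variational}; see Appendix~\ref{app}. If $E$ has at most $D$ derivatives, then
so does $H_\gamma(k)$, where the derivatives of $k$ are included in the count.

The next identity is standard for metrics \cite{Takens,AP12}. Its proof needs
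only the integrated law \eqref{eq:cons}, so it also holds over $PTM^+$.

\begin{lemma}\label{lem:kill}
If $E$ is natural and conserved, then $H_\gamma(\delta_\xi\gamma)=0$ for every
vector field $\xi$ on $M$.
\end{lemma}

\begin{proof}
By locality we may assume that $\xi$ has compact support. Let $k$ be a compactly
supported variation. Differentiating \eqref{eq:cons} in the direction $k$ gives
\[
\int_X E'(k)\cdot\delta_\xi\gamma+E\cdot\delta_\xi k=0 .
\]
By naturality, $\int_X E(\gamma)\cdot k$ does not change when $\gamma$ and $k$
are both transported by the flow of $\xi$. Thus
\[
\int_X E'(\delta_\xi\gamma)\cdot k+E\cdot\delta_\xi k=0 .
\]
Subtraction gives $\int_X k\cdot H_\gamma(\delta_\xi\gamma)=0$, and $k$ is
arbitrary.
\end{proof}

\begin{lemma}\label{lem:lagr}
If $E$ satisfies \eqref{eq:hom}, the Euler--Lagrange form of the natural
Lagrangian $E\cdot\gamma$ is
\[
\EL(E\cdot\gamma)=\tfrac{n-D}{2}\,E-H_\gamma(\gamma).
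\]
\end{lemma}

\begin{proof}
We have $\EL(E\cdot\gamma)=E+E'^{\,*}(\gamma)=E+E'(\gamma)-H_\gamma(\gamma)$.
By \eqref{eq:hom}, $E'(\gamma)=(\frac{n-D}2-1)E$.
\end{proof}

\section{Field equations with few base derivatives}\label{sec:few}

\subsection{The translation identity}

We first use Lemma~\ref{lem:kill} for translations only. The following lemma
adapts an idea of \cite{AP95}. Here the coefficients may be arbitrary smooth
functions of the field and of its fiber derivatives.

\begin{lemma}\label{lem:trans}
Let $E$ be natural and conserved, with finitely many derivatives. Then every
monomial of $H_\gamma(k)$ with nonzero coefficient contains at least $n$ factors
that are base derivatives of $\gamma$.
\end{lemma}

\begin{proof}
Suppose $H\neq0$, and let $N-1$ be the least number of such factors that
occurs. Choose a field $\gamma^0$, independent of $x$, on which the coefficient
of some monomial with $N-1$ such factors does not vanish identically. Take
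covectors $p_1,\dots,p_N$ and sections $f_1,\dots,f_N$ independent of $x$. Put
$k_j=f_je^{p_j\cdot x}$ and
\begin{equation}\label{eq:symbol}
S_i=\Big(\prod_{j\neq i}\frac{\partial}{\partial s_j}\Big)
H_{\gamma^0+\sum_{j\neq i}s_jk_j}(k_i)\,\Big|_{s=0,\;x=0}.
\end{equation}
All base derivatives of $\gamma^0$ vanish. Hence only the monomials with exactly
$N-1$ differentiated factors contribute, and each $\partial/\partial s_j$ must
act on one of these factors. So $S_1$ is the polarization of this part of $H$.
By Appendix~\ref{app}, it is a nonzero polynomial in the $p_j$ for a suitable
choice of the $f_j$.

Insert $\gamma=\gamma^0+\sum_js_jk_j$ into $H_\gamma(\partial_a\gamma)=0$ and
apply $\partial_{s_1}\cdots\partial_{s_N}$ at $s=0$. This gives
\begin{equation}\label{eq:syzygy}
\sum_{i=1}^N p_i\,S_i=0 .
\end{equation}
If $N\leq n$, then generic $p_1,\dots,p_N$ are linearly independent, and
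\eqref{eq:syzygy} forces $S_1=0$. Therefore $N-1\geq n$.
\end{proof}

\begin{theorem}\label{thm:few}
A natural conserved source form with fewer than $n$ derivatives is locally
variational.
\end{theorem}

\begin{proof}
A monomial of $H$ contains fewer than $n$ base derivatives. By
Lemma~\ref{lem:trans}, its coefficient vanishes.
\end{proof}

\subsection{The converse of the averaged conservation law}

\begin{theorem}[Finsler field equations]\label{thm:finsler}
Let $\mathfrak T=\sum_{D<n}\mathfrak T_D$ be a natural scalar of a Finsler
function, where $\mathfrak T_D$ has exactly $D$ base derivatives. Then
$\mathfrak T$ satisfies \eqref{eq:avg} for all $L$ if and only if
$\mathfrak TL^{-1}d\Sigma^+$ is the Euler--Lagrange form of a natural
Lagrangian. In that case one such Lagrangian is
\[
\lambda^+=\sum_{D<n}\frac{2}{n-D}\,\mathfrak T_D\,d\Sigma^+ .
\]
\end{theorem}

\begin{proof}
The action of a natural Lagrangian is invariant under compactly supported
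diffeomorphisms, which gives \eqref{eq:cons}. Conversely, if \eqref{eq:avg}
holds, each homogeneous component is conserved. Its Helmholtz operator vanishes
by Theorem~\ref{thm:few}, and Lemma~\ref{lem:lagr} gives the Lagrangian.
\end{proof}

The equations of Finsler gravity in \cite{PW,HPV19} contain two base
derivatives. Thus, for $n\geq3$, the averaged law is equivalent to the existence
of a Lagrangian among all natural equations of this type, however complicated
their dependence on the direction.

\medskip\noindent\textbf{Note.} In Lorentzian signature the set of timelike
directions is not compact, and \eqref{eq:cons} may not make sense. One can
require instead that $E\cdot\delta_\xi L$ be locally a total divergence on
$PTM^+$. This still gives the first displayed equation in the proof of
Lemma~\ref{lem:kill}. The remaining arguments are local, so
Theorem~\ref{thm:few} holds under this hypothesis as well.

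\section{Natural tensors of a pseudo-Riemannian metric}\label{sec:metric}

In this section and the next, the only field is a metric, unless stated
otherwise. We now use Lemma~\ref{lem:kill} for all vector fields.

\subsection{Weight and the flat limit}

\begin{definition}[Weight]
Give the jet variable $g_{ab,I}$ the weight $|I|-2$ when $|I|\geq3$. A natural
tensor has \emph{weight at most $w$} if it is a polynomial in these variables,
with coefficients smooth in $(g,\partial g,\partial^2g)$, and all its monomials
have weight at most $w$.
\end{definition}

Passing to normal coordinates, one sees that this has a covariant meaning. The
tensor is a polynomial in $\nabla R,\nabla^2R,\dots$, with at most $w$ covariant
derivatives in each term, and its coefficients are arbitrary smooth functions of
$g$ and of the curvature tensor $R$.

In $H_g(k)$ we also give $k_{ab,I}$ the weight $|I|-2$, for every $I$. A total
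derivative raises the weight by at most one. Differentiation with respect to
$g_{ab,I}$ lowers it by at least $|I|-2$. By \eqref{eq:adjoint}, it follows that
\begin{equation}\label{eq:wH}
w_H\leq w ,
\end{equation}
where $w_H$ is the largest weight occurring in $H$ and $w$ is the weight of $T$.

Let $\eta$ be the constant diagonal metric of the given signature, with entries
$\pm1$. At any point, an orientation-preserving change of coordinates achieves
\begin{equation}\label{eq:slice}
g=\eta,\qquad\partial g=0 .
\end{equation}
A change of coordinates sends each jet variable to a linear combination of
variables of equal or lower order. For the natural operators $E$ and $H$,
polynomiality and the largest weight can therefore be read off on the slice
\eqref{eq:slice}.

For symmetric tensor fields $h,k$ on $\mathbb R^n$, put
\[
g_\varepsilon(x)=\eta+\varepsilon^2h(x/\varepsilon),\qquad
k_\varepsilon(x)=\varepsilon^2k(x/\varepsilon).
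\]
Define the \emph{flat limits}
\[
E^\flat(h)(x)=\lim_{\varepsilon\to0}\varepsilon^{w}
E(g_\varepsilon)(\varepsilon x),\qquad
H^\flat_h(k)(x)=\lim_{\varepsilon\to0}\varepsilon^{w_H}
H_{g_\varepsilon}(k_\varepsilon)(\varepsilon x).
\]
They exist locally uniformly with all derivatives. Indeed, they are the parts of
largest weight of $E$ and $H$ on the slice \eqref{eq:slice}, with $g_{ab,I}$
replaced by $h_{ab,I}$ for $|I|\geq2$. In particular, they are nonzero if $E$
and $H$ are.

\begin{lemma}\label{lem:flat}
Let $T$ be natural, divergence-free and of finite weight. Then
$\partial_aE^\flat(h)^{ab}=0$. If $H\neq0$, then also
\[
H^\flat_h(\partial_ah)=0,\qquad H^\flat_h(\Lie_\zeta\eta)=0,\qquad
\partial_aH^\flat_h(k)^{ab}=0
\]
for every vector field $\zeta$.
\end{lemma}

\begin{proof}
The first assertion is the limit of $\partial_aE^{ab}+\Gamma^b_{ac}E^{ac}=0$,
because $\Gamma=O(\varepsilon)$ at the point $\varepsilon x$.

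For $\xi=\varepsilon\partial_a$ and for
$\xi(x)=\varepsilon^3\zeta(x/\varepsilon)$ we have, respectively,
\[
\Lie_\xi g_\varepsilon=(\partial_ah)_\varepsilon,\qquad
\Lie_\xi g_\varepsilon=(\Lie_\zeta\eta+\varepsilon^2\Lie_\zeta h)_\varepsilon .
\]
Lemma~\ref{lem:kill} then gives the next two identities in the limit.

Finally, $H^\flat_h$ is a limit of skew-adjoint operators. Hence, for compactly
supported $\zeta$,
\[
\int\Lie_\zeta\eta\cdot H^\flat_h(k)=-\int k\cdot H^\flat_h(\Lie_\zeta\eta)=0 .
\]
This is the last identity.
\end{proof}

\subsection{Counting derivatives}

The identities of Lemma~\ref{lem:flat} will be turned into divisibility
statements by the following observation.

\begin{lemma}\label{lem:gauge}
Let $f(p,q)$ be a polynomial in two covectors, which is a quadratic form in $q$
and satisfies $f(p,q+sp)=f(p,q)$ for all $s$. Then $f$ vanishes to second order
at $p=0$.
\end{lemma}

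\begin{proof}
It suffices to restrict $p$ and $q$ to an arbitrary plane, with coordinates
$(p',p'')$ and $(q',q'')$. There $f=c(p)(p'q''-p''q')^2$ with a rational function
$c$. Both $c\,p'^{\,2}$ and $c\,p''^{\,2}$ are polynomials, so $c$ is a
polynomial.
\end{proof}

\begin{proposition}[Main estimate]\label{prop:main}
Let $T$ be a natural, symmetric, divergence-free tensor of finite weight, and
suppose that $H\neq0$. Then there is an integer $N\geq n+1$ such that
\[
w_H\geq N+1 ,
\]
and $H$ contains a monomial with at least $w_H+2N$ derivatives.
\end{proposition}

\begin{proof}
\emph{The symbol.} Let $N-1$ be the least number of factors $h_{ab,I}$ with
$|I|\geq3$ in a monomial of $H^\flat$. Choose a homogeneous quadratic polynomial
$h^0$ such that the coefficient of one such monomial is nonzero at
$\partial^2h^0$. Take covectors $q_0,\dots,q_N$ and $p_1,\dots,p_N$, and put
\[
k_j=q_j\otimes q_j\,e^{p_j\cdot x},\qquad p_0=-(p_1+\dots+p_N).
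\]
Define $S_i$ as in \eqref{eq:symbol}, with $H^\flat$ and $h^0$ in place of $H$
and $\gamma^0$, and contract its two free indices with $q_0$.

The derivatives of $h^0$ of order at least three vanish. By the minimality of
$N$, each of $k_2,\dots,k_N$ must therefore enter $S_1$ through one of the
$N-1$ factors of order at least three. It follows that:
\begin{enumerate}
\item $S_1$ is a nonzero polynomial in the $p_j$ and $q_j$;
\item it is homogeneous of degree $w_H+2N$ in $(p_1,\dots,p_N)$;
\item it vanishes to third order on each subspace $p_j=0$ with $j\geq2$.
\end{enumerate}
The second property also gives the assertion about the number of derivatives.

\emph{The number of factors.} The tensor $\partial_ah^0$ is linear in $x$, so it
is of the form $\Lie_\zeta\eta$. By Lemma~\ref{lem:flat}, it is annihilated by
$H^\flat_h$ for every $h$. The identity $H_h^\flat(\partial_ah)=0$ thus gives
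\eqref{eq:syzygy} again. As before, $N\geq n+1$.

\emph{Two more zeros.} Replacing $q_1$ by $q_1+sp_1$ changes $k_1$ by a tensor
of the form $\Lie_\zeta\eta$. Hence it leaves $S_1$ unchanged.

Next, before evaluation at $x=0$, the expression defining $S_1$ is a constant
tensor multiplied by $e^{-p_0\cdot x}$. This tensor field is divergence-free by
Lemma~\ref{lem:flat}. So $S_1$ is also unchanged when $q_0$ is replaced by
$q_0+sp_0$.

By Lemma~\ref{lem:gauge}, $S_1$ vanishes to second order on $p_1=0$ and on
$p_0=0$. For the latter subspace, we use $(p_0,p_2,\dots,p_N)$ as independent
variables.

\emph{The degree.} Choose the covectors so that $S_1\neq0$ and any $n$ of
$p_0,\dots,p_N$ are linearly independent. Keep the $q_j$ fixed, and consider the
space of linear relations
\[
K=\Big\{t\in\mathbb R^{N+1}:\ \sum_{j=0}^Nt_jp_j=0\Big\}.
\]
It contains $(1,\dots,1)$, so the linear forms $t_j|_K$ are nonzero.

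No two of these forms are proportional. Indeed, if $\alpha t_i+\beta t_j$
vanishes on $K$ with $i\neq j$, there is a vector $y$ such that $p_i(y)=\alpha$,
$p_j(y)=\beta$ and $p_l(y)=0$ for all other $l$. These $N-1\geq n$ other
covectors span the cotangent space. Hence $y=0$ and $\alpha=\beta=0$.

The function $t\mapsto S_1(t_1p_1,\dots,t_Np_N)$ is a nonzero polynomial on $K$
of degree $w_H+2N$. By the orders of vanishing found above, it is divisible by
\[
t_0^2\,t_1^2\,t_2^3\cdots t_N^3 .
\]
Therefore $w_H+2N\geq 4+3(N-1)$, that is, $w_H\geq N+1$.
\end{proof}

\begin{theorem}\label{thm:weight}
In dimension $n\geq2$ and in any signature, every natural, symmetric,
divergence-free tensor of weight at most $n+1$ is locally variational.
\end{theorem}

\begin{proof}
If $H\neq0$, Proposition~\ref{prop:main} and \eqref{eq:wH} give
$w\geq w_H\geq n+2$.
\end{proof}

\noindent\textbf{Note.} By a theorem of Anderson \cite{And84}, also stated in
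\cite{AP12}, a natural, locally variational tensor that is smooth for all
metrics is the Euler--Lagrange tensor of a natural Lagrangian, up to a
generalized Cotton tensor when $n\equiv3\pmod4$. This applies to
Theorem~\ref{thm:weight} and to Theorems~\ref{thm:poly} and~\ref{thm:quasi}
below.

\section{Polynomial, dimension-independent and quasilinear equations}
\label{sec:applications}

\subsection{Polynomial tensors}

A polynomial in the curvature and its covariant derivatives has finitely many
derivatives. Each factor $\nabla^jR$ counts as $j+2$ of them.

\begin{theorem}\label{thm:poly}
Every natural, symmetric, divergence-free tensor with at most $3n+3$ derivatives
is locally variational. If it has exactly $D\neq n$ derivatives, it is the
Euler--Lagrange tensor of
\[
\frac{2}{n-D}\,g_{ab}T^{ab}\sqrt{|\det g|}.
\]
\end{theorem}

\begin{proof}
If $H\neq0$, then by Proposition~\ref{prop:main} it contains a monomial with at
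least $w_H+2N\geq3N+1\geq3n+4$ derivatives. This is impossible. The Lagrangian
comes from Lemma~\ref{lem:lagr}.
\end{proof}

Beyond this range, the converse still holds in the first $n$ orders of the weak
field expansion.

\begin{corollary}
Let $T$ be natural, symmetric and divergence-free, with any finite number of
derivatives. There is a locally variational natural tensor $T_0$ such that
$(T-T_0)(\eta+sh)=O(s^{n+1})$ for every $h$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:poly}, we may assume that $T$ has exactly $D>n$ derivatives.
By Lemma~\ref{lem:lagr}, it then suffices to show that $H_g(g)=O(s^{n+1})$ for
$g=\eta+sh$. Lemma~\ref{lem:trans} gives $H_g=O(s^n)$. For
$\xi=\frac12x^a\partial_a$ we have $\Lie_\xi\eta=\eta$, so
$g=\Lie_\xi g+s(h-\Lie_\xi h)$. By Lemma~\ref{lem:kill},
\[
H_g(g)=sH_g(h-\Lie_\xi h)=O(s^{n+1}).\qedhere
\]
\end{proof}

\subsection{Dimension-independent formulas}

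\begin{definition}[Universal formulas]
A \emph{universal formula} is a finite linear combination of metric contractions
of products of $g,R,\nabla R,\nabla^2R,\dots$. The coefficients are constants
independent of the dimension, and no factor $g^a{}_a$ is allowed.
\end{definition}

The Einstein tensor and the Lovelock tensors are examples. The Euler--Lagrange
tensor of a universal scalar is again universal, since neither the variation of
the curvature nor integration by parts involves the dimension.

\begin{theorem}[Takens' problem for universal formulas]\label{thm:universal}
Let $T$ be a universal formula for a symmetric $2$-tensor, of any differential
order, which is divergence-free in every dimension. Then there is a universal
scalar $\Lambda$ such that $T$ is the Euler--Lagrange tensor of
$\Lambda\sqrt{|\det g|}$ in every dimension and every signature.
\end{theorem}

\begin{proof}
We may assume that $T$ has exactly $D$ derivatives. An identity between
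universal formulas is a rational identity in the jets of the metric. If it holds
in one signature, it therefore holds in all signatures of the same dimension. It
also holds in all lower dimensions, as one sees by evaluating it on products
with a flat factor.

The universal scalars with $D$ derivatives form a finite-dimensional space. Let
$\mathcal A_n$ be the affine subspace of those whose Euler--Lagrange tensor
equals $T$ in dimension $n$. By the preceding paragraph,
$\mathcal A_{n+1}\subset\mathcal A_n$. For $n>D$, Theorem~\ref{thm:poly} provides
an element of $\mathcal A_n$, once each $g^a{}_a$ in $g_{ab}T^{ab}$ is replaced
by the number $n$. A decreasing sequence of nonempty affine subspaces
stabilizes. Any $\Lambda$ in their intersection has the required property.
\end{proof}

\noindent\textbf{Note.} Local variationality extends to universal equations for
a metric coupled to tensor fields, provided \eqref{eq:cons} holds in every
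dimension. Indeed, their Helmholtz operator is again a universal formula. It
vanishes in large dimension by Theorem~\ref{thm:few}, and hence in every
dimension, by evaluation on products.

\subsection{Quasilinear equations of order four}

We call a tensor of order at most $r$ \emph{quasilinear of order $r$} if it is
affine in the derivatives of order $r$ of the metric. Its dependence on the
lower derivatives is arbitrary. Every tensor of order three is quasilinear of
order four, so the next result contains the theorem of \cite{AP12} for
everywhere smooth tensors. The first step of the proof is a polynomiality
argument of the kind used in \cite{Lovelock,AD}.

\begin{theorem}\label{thm:quasi}
In every dimension $n\geq2$, a natural, symmetric, divergence-free tensor that
is quasilinear of order four has weight at most $n$. Consequently, it is locally
variational.
\end{theorem}

\begin{proof}
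\emph{The weight is finite.} For a symmetric tensor $\kappa$ and a covector $v$,
let $\partial^{(r)}$ be the derivative in the jet direction
$\kappa_{cd}v_{i_1}\cdots v_{i_r}$. Its commutator with the total derivative
$d_a$ is $v_a\partial^{(r-1)}$. Apply $\partial^{(5)}$ and $\partial^{(4)}$ to
$d_aE^{ab}+\Gamma^b_{ac}E^{ac}=0$. This gives
\[
v_a\partial^{(4)}E^{ab}=0,\qquad
d_a\partial^{(4)}E^{ab}+v_a\partial^{(3)}E^{ab}
+\Gamma^b_{ac}\partial^{(4)}E^{ac}=0 .
\]
Contract the second equation with $v_b$, and use the first one and the symmetry
of $E$. On the slice \eqref{eq:slice} we obtain
$v_av_b\partial^{(3)}E^{ab}=0$.

This identity can be differentiated along the slice. Hence, for any pairs
$(\kappa_j,v_j)$, the quadratic form $\partial_1^{(3)}\cdots\partial^{(3)}_rE$
vanishes at $v_1,\dots,v_r$. For $r=n(n+1)/2$ and generic $v_j$, it must be zero.
By continuity, it is zero for all $v_j$. So $E$ is polynomial in the third
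derivatives. Being affine in the fourth ones, it has a finite weight $w$.

\emph{The weight is at most $n$.} Write $E^\flat=E^\flat_0+E^\flat_1$. Here
$E^\flat_0$ has degree $w$ in the third derivatives and contains no fourth
derivatives. The part $E_1^\flat$ is linear in the fourth derivatives and has
degree $w-2$ in the third ones. Insert
\[
h=h^0+\sum_{j=1}^Ns_j\kappa_je^{t_jv_j\cdot x},
\]
with $h^0$ quadratic, and take the coefficient of $s_1\cdots s_N$ at $x=0$.

Suppose that $E_1^\flat\neq0$, and take $N=w-1$. The coefficient is
$(t_1\cdots t_N)^3\sum_it_iQ_i$, where $Q_i$ is the symmetric bilinear form
\[
Q_i=\partial_i^{(4)}\prod_{j\neq i}\partial_j^{(3)}E_1^\flat .
\]
These forms are nonzero for suitable $h^0$ and generic $(\kappa_j,v_j)$. Since
$\partial_aE^{\flat\,ab}=0$, we have $\sum_{i,j}t_it_jQ_i(v_j,\cdot)=0$.
Therefore $Q_i(v_j,v_l)$ is antisymmetric in $i,j$ and symmetric in $j,l$, so it
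vanishes. If $N\geq n$, generic $v_j$ span the cotangent space and $Q_i=0$, a
contradiction. Hence $w\leq n$.

Suppose now that $E_1^\flat=0$, and take $N=w$. The coefficient is
$(t_1\cdots t_N)^3Q$, where $Q=\prod_j\partial_j^{(3)}E_0^\flat$. The divergence
condition gives $Q(v_j,\cdot)=0$ for all $j$, so $w\leq n-1$.

In both cases Theorem~\ref{thm:weight} applies.
\end{proof}

\section{Optimality of the bounds}\label{sec:sharp}

Non-variational equations with translational conservation laws are known from
\cite{AP95}. To test our bounds, we need examples that are natural. They can be
built from Jacobians.

\subsection{Source forms defined by Jacobians}

Let $m=\dim X$, and let $\phi,I_0,\dots,I_m$ be natural scalars on $X$. For a
family of fields depending on parameters, consider the form
\[
\Omega=\phi\,dI_0\wedge\dots\wedge dI_m
\]
on the product of $X$ and the parameter space. Using the family $\gamma+sk$,
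with $k$ compactly supported, define a natural source form by
\begin{equation}\label{eq:jac}
\int_XE\cdot k=\int_X\mathbf i_{\partial_s}\Omega\,\Big|_{s=0}
=\int_X\phi\sum_{\alpha=0}^m(-1)^\alpha I_\alpha'(k)\,
dI_0\wedge\dots\widehat{dI_\alpha}\dots\wedge dI_m .
\end{equation}
If $k=\delta_\xi\gamma$, then $I'_\alpha(k)$ is the derivative of $I_\alpha$ along
the lift of $\xi$ to $X$. The integrand is then a contraction of an $(m+1)$-form
on $X$, so it vanishes. Thus $E$ is conserved.

For the family $\gamma+sk+t\tilde k$, Cartan's formula and Stokes' theorem give
\begin{equation}\label{eq:jacH}
\int_X\tilde k\cdot H(k)=\int_X\mathbf i_{\partial_t}\mathbf i_{\partial_s}
\,(d\phi\wedge dI_0\wedge\dots\wedge dI_m).
\end{equation}
The integrand has one term for each pair among the $m+2$ scalars. The term of
the pair $(\phi,I_0)$ is
\begin{equation}\label{eq:pair}
\big(\phi'(k)I_0'(\tilde k)-\phi'(\tilde k)I_0'(k)\big)\,
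dI_1\wedge\dots\wedge dI_m .
\end{equation}

\subsection{The pseudo-Riemannian case}

\begin{proposition}\label{prop:sharpmetric}
For $n\geq4$ and any signature, Theorem~\ref{thm:weight} fails at weight $n+2$,
and Theorem~\ref{thm:quasi} fails for quasilinear tensors of order five.
\end{proposition}

\begin{proof}
Regard the Weyl tensor $W$ as an operator on bivectors, and the Ricci tensor as
an operator on vectors. In \eqref{eq:jac}, take
\[
\phi=\tr W^3,\qquad I_0=\tr W^2,\qquad
I_\beta=\tr\mathrm{Ric}^\beta\quad(1\leq\beta\leq n).
\]
The Jacobians have order three and weight $n$, and the operators $I'_\alpha$ have
order two. So $E$ has weight at most $n+2$ and is quasilinear of order five. By
\eqref{eq:jacH}, $H$ has order at most four. We show that its symbol of order
four is nonzero at a suitable jet.

Choose a curvature tensor whose Ricci operator is diagonal, with distinct
eigenvalues. Let its Weyl operator be diagonal, with eigenvalue $a_2$ on
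$e_1\wedge e_2$ and $e_3\wedge e_4$, eigenvalue $a_3$ on $e_1\wedge e_3$ and
$e_2\wedge e_4$, eigenvalue $a_4$ on $e_1\wedge e_4$ and $e_2\wedge e_3$, and zero
elsewhere. Here the $a_j$ are distinct and have sum zero.

Let $g$ be the sum of $\eta$, the quadratic normal coordinate term with this
curvature, and the cubic term $\big(\sum_i\eta_{ii}(x^i)^3\big)\eta$. At the
origin, the formulas for a conformal change give
\[
\nabla W=0,\qquad
\partial_i\mathrm{Ric}^j{}_j=-3\big(1+(n-2)\delta_{ij}\big)
\quad\text{(no summation)}.
\]
This matrix is invertible. Together with the Vandermonde determinant of the
Ricci eigenvalues, this gives $dI_1\wedge\dots\wedge dI_n\neq0$ at the origin.
There we also have $d\phi=dI_0=0$, so only \eqref{eq:pair} contributes to the
symbol. It remains to show that the symbols of $\phi'$ and $I_0'$ are linearly
independent for some covector.

Take the covector $dx^1$ and a diagonal trace-free $k$, supported in the
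directions $2,3,4$. The symbol of the linearized curvature is then a diagonal
operator. Its eigenvalues on $e_1\wedge e_j$, $j=2,3,4$, are arbitrary numbers
$z_j$ with sum zero, and the other eigenvalues vanish. Its Weyl part is obtained
by subtracting $P_i+P_j$ on $e_i\wedge e_j$, where $P_j=z_j/(n-2)$ for $j=2,3,4$
and $P_j=0$ otherwise. This correction does not affect the traces against $W$
and $W^2$, because $P_1+\dots+P_4=0$. The two symbols are therefore
\[
3\sum_ja_j^2z_j\qquad\text{and}\qquad2\sum_ja_jz_j .
\]
Since the $a_j$ are distinct, they are independent on the plane $\sum_jz_j=0$.
\end{proof}

\subsection{The Finslerian case}

\begin{proposition}
For every $n\geq2$, there is a natural scalar $\mathfrak T$ with exactly $n$ base
derivatives that satisfies \eqref{eq:avg} and is not locally variational.
\end{proposition}

\begin{proof}
Now $m=2n-1$. Let $C_{ijk}=\frac14L_{\cdot i\cdot j\cdot k}$ be the Cartan
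tensor, and put $\psi_0=L\,C_{ijk}C^{ijk}$. Let $Z$ be the gradient of $\psi_0$
along the indicatrix, for the metric induced by $g$, and define
$\psi_{r+1}=Z\psi_r$. These are natural scalars without base derivatives.

The linearization of $\psi_r$ has order $r+3$. At a fiber covector $\zeta$, its
symbol is
\[
\sigma_0(\zeta)=\tfrac12L\,C^{ijk}\zeta_i\zeta_j\zeta_k,\qquad
\sigma_r(\zeta)=2\,\zeta(Z)^r\sigma_0(\zeta)\quad(r\geq1).
\]
In \eqref{eq:jac}, take $I_\beta=\psi_\beta$ for $1\leq\beta\leq m$,
$I_0=\psi_{m+1}$ and $\phi=\psi_{m+2}$. Each Jacobian contains exactly $n$ base
derivatives, and hence so does $E$.

We choose a jet of $L$ at one point, starting with a third-order jet for which
$C\neq0$. Whenever $\sigma_r$ is a nonzero polynomial, the map
$y\mapsto\zeta(y)\sigma_r(\zeta)$ is injective on fiber vectors $y$. By duality,
the fiber components of $d\psi_r$ can be prescribed by choosing the fiber
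derivatives of $L$ of order $r+4$. The base components can likewise be
prescribed through the variables with one base derivative and $r+3$ fiber
derivatives. These variables do not occur in $d\psi_{r'}$ for $r'<r$. We can
thus arrange first $Z\neq0$, and then, successively,
$dI_1\wedge\dots\wedge dI_m\neq0$.

Such a jet belongs to a Finsler function. Indeed, the prescribed terms vanish to
third order along the fiber. They can be added to the square of a Euclidean norm
with a cutoff, so that the change is $C^2$-small on the nearby fibers.

The operators $\phi'$ and $I_0'$ have orders $m+5$ and $m+4$, and all the other
$I_\beta'$ have lower order. Hence only \eqref{eq:pair} contributes to the symbol
of $H$ of order $2m+9$. As the two orders have opposite parity, this symbol is a
nonzero multiple of $2\sigma_{m+2}\sigma_{m+1}$. Thus $H\neq0$.
\end{proof}

\section{Summary and Outlook}

We have shown that the converse of Noether's theorem holds, in every
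differential order, for all tensors given by a dimension-independent formula,
and that the Lagrangian can be chosen dimension-independent too. In a fixed
dimension, the result is governed by a count of derivatives. Translations force
any obstruction to contain at least $n$ differentiated factors. For Finsler
functions, this gives the exact range in which the averaged conservation law
characterizes variational equations. For metrics, gauge invariance raises the
range to weight $n+1$, and the same estimate covers all quasilinear equations of
order four. Both statements are optimal for $n\geq4$.

Some questions are not decided here. We do not claim that the total number
$3n+3$ is optimal, nor that the weight $n+1$ is optimal in dimensions two and
three. Our estimate also does not cover, in arbitrary dimension, fourth-order
tensors that are nonlinear in the fourth derivatives and have weight above
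$n+1$. The proof of Proposition~\ref{prop:main} does not use the rotational
conservation laws of the flat limit, and they may lead to further improvements.

\appendix
\section{Helmholtz conditions and exponential test fields}\label{app}

\noindent\textbf{Linearization and adjoint.}
Let $y^\sigma$ be local components of the field and $y^\sigma_I$ the
corresponding jet coordinates over $X$. Let $d_I$ denote iterated total
derivatives. For a source form with components $E_\sigma$,
\begin{equation}\label{eq:adjoint}
E'(k)_\sigma=\sum_I\frac{\partial E_\sigma}{\partial y^\tau_I}\,d_Ik^\tau,\qquad
E'^{\,*}(k)_\sigma=\sum_I(-1)^{|I|}d_I
\Big(\frac{\partial E_\tau}{\partial y^\sigma_I}\,k^\tau\Big).
\end{equation}
A source form is locally variational if, near each jet, it is the
Euler--Lagrange form of some Lagrangian. The Helmholtz theorem states that this
holds if and only if $E'=E'^{\,*}$ identically; see \cite[Ch.~5]{Olver} and
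\cite{AP12}.

\medskip\noindent\textbf{Exponential test fields.}
The monomials $p^I$ are linearly independent functions of the covector $p$.
Hence the jets at $x=0$ of the fields $fe^{p\cdot x}$, with $f$ independent of
$x$, span the space of jets of any given order. For symmetric tensors, it is
enough to take $f=q\otimes q$. A multilinear form on jets that vanishes on all
these fields is therefore zero. In particular, the polarization of a nonzero
homogeneous polynomial in the jet variables is nonzero on some tuple of
exponential fields.

\end{document}
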